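\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theo1}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\RHom}{R\mathcal{H}om}
\newcommand{\Ext}{\mathcal{E}xt}

\begin{document}

\title[Orbit closures in cominuscule double flags]{Orbit closures in cominuscule double flags:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Achinger and Perrin proved that, for a simply laced group, every Borel orbit closure in a product of two cominuscule flag varieties is normal and Cohen-Macaulay and admits a rational resolution. We give a short proof, valid in every characteristic, which uses neither symmetric spaces nor the theory of spherical varieties.
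\end{abstract}

\maketitle

\centerline{\large\bf Introduction}

\vskip 0.3cm

Let $G$ be a connected reductive group over an algebraically closed field $k$ of any characteristic, and let $B$ be a Borel subgroup. Schubert varieties have mild singularities, and one would like to know in which other $G$-varieties the closures of $B$-orbits behave equally well. Achinger and Perrin found the following family \cite[Theorem 1]{AP}.

\begin{theo1}
\label{main}
Let $G$ be simply laced and let $P_1,P_2\supseteq B$ be cominuscule parabolic subgroups (Definition \ref{def-comin}). Every $B$-orbit closure in $X=G/P_1\times G/P_2$ is normal and Cohen-Macaulay, and admits a rational resolution (Definition \ref{def-rat}).
\end{theo1}

Our aim is a simpler proof. We keep the two intermediate statements of \cite{AP}, and the resolution built from them:
\begin{enumerate}[(a)]
\item a $B$-orbit closure is either a product of two Schubert varieties, or of the form $PY$ with $P$ a minimal parabolic subgroup and $Y$ a smaller orbit closure (Corollary \ref{coro-a});
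\item if $Y$ is a $B$-orbit closure and $P$ is a minimal parabolic subgroup with $PY\neq Y$, then $P\times^BY\to PY$ is birational (Theorem \ref{theo-b}).
\end{enumerate}

In \cite{AP}, statement (a) is obtained by inducing each $G$-orbit from a symmetric space and applying Springer's results on such spaces. Here it comes from a normal form for $B$-orbits, obtained by Gaussian elimination. Statement (b) is proved in \cite{AP} by sorting the edges of the weak order into three types and computing the ranks of orbits, by means of a distance function and a cascade of highest roots. Here it is deduced from a precise form of (a) by applying one braid relation.

Given (b), a descending induction due to Brion \cite{Br2} shows that the bad locus of a largest counterexample is $G$-stable. This leaves the orbit closures that contain the closed $G$-orbit, which are treated in \cite{AP} through the fibres and the differential of the resolution. We replace $P_1$ by its opposite instead. The singularity at a general point of the closed orbit then reappears at a point of the \emph{open} $G$-orbit of another double flag variety (Lemma \ref{lemm-flip}), and a $G$-stable bad locus cannot contain such a point. Normality and the Cohen-Macaulay property are thus proved together, by an induction that starts from $X$ itself. Apart from the basic theory of reductive groups, we need only Zariski's Main Theorem and coherent duality. In particular, neither the sphericity of $X$ \cite{Li} nor the normality of Schubert varieties is assumed.

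Several ingredients have precedents. Orbit representatives indexed by orthogonal roots are known for abelian ideals \cite{Pa} and for Hermitian symmetric varieties \cite{RS,GM,Ca}. The last two papers also compute the action of minimal parabolic subgroups on them, and Propositions \ref{prop-normal} and \ref{prop-lower} are versions of these results for the whole of $X$. Brion compared degrees along different chains in the simply laced case in \cite[Proposition 5]{Br1}. Lemma \ref{lemm-brion} is his argument from \cite[Section 3]{Br2}, which goes back to Seshadri; we include the proof, in a form close to the one in \cite{La}. For products of two Grassmannians, the singularities were studied by Bobi\'nski and Zwara \cite{BZ} and the resolutions are due to Smirnov \cite{Sm}. In that case the singularities can also be moved into a homogeneous space by passing through quivers of type D, see \cite{BZ,KR}. What we believe to be new is the deduction of (b) from (a), and the use of the opposite parabolic subgroup.

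Section \ref{sec-orbits} contains the normal form. Statements (a) and (b) are proved in Sections \ref{sec-min} and \ref{sec-braid}, and Theorem \ref{main} in Section \ref{sec-proof}. Section \ref{sec-A} records a by-product: in type A, normality and the Cohen-Macaulay property hold in every spherical double flag variety, cominuscule or not.

\tableofcontents

\section{Structure of $B$-orbits}
\label{sec-orbits}

In this section we fix notation and find a convenient point in each $B$-orbit. Until the end of Section \ref{sec-braid}, the hypotheses are those of Theorem \ref{main}. We take $G$ semisimple and simply connected, which changes neither $X$ nor its orbits. The standard facts recalled below can be found in \cite{Sp,Ja}.

Let $T\subseteq B$ be a maximal torus and $W$ the Weyl group. The roots of $B$ are the positive ones. Normalise the invariant scalar product by $(\beta,\beta)=2$ for all roots $\beta$, and write $U_\beta=\{u_\beta(t)\}$ for the root subgroups. For $\beta\neq-\gamma$, the groups $U_\beta$ and $U_\gamma$ commute unless $(\beta,\gamma)=-1$. In that case $\beta+\gamma$ is a root, and the commutator of $u_\beta(t)$ and $u_\gamma(c)$ is $u_{\beta+\gamma}(\pm tc)$.

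\begin{defi}
\label{def-comin}
The group $P_i$ is \emph{cominuscule} if it is the parabolic subgroup attached to a dominant coweight $\varpi_i$ taking only the values $-1,0,1$ on roots. We allow $\varpi_i=0$, that is, $P_i=G$.
\end{defi}

The scalar product identifies $\varpi_i$ with a minuscule weight. So $G/P_i$ is the orbit of the highest weight line in a representation with a basis of weight vectors $(v_\nu)_{\nu\in W\varpi_i}$, and there are nonzero constants $a_{\beta,\nu}$ with
\begin{equation}
\label{eq-action}
u_\beta(t)v_\nu=
\begin{cases}
v_\nu & \text{if } (\nu,\beta)\in\{0,1\},\\
v_\nu+a_{\beta,\nu}\,t\,v_{\nu+\beta} & \text{if } (\nu,\beta)=-1.
\end{cases}
\end{equation}
Let $\Phi_\nu$ be the set of positive roots $\gamma$ with $(\nu,\gamma)=-1$. The sum of two of them pairs to $-2$ with $\nu$, so it is not a root. Hence
\begin{equation}
\label{eq-acute}
(\gamma,\delta)\in\{0,1\}\quad\text{for distinct }\gamma,\delta\in\Phi_\nu,
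\end{equation}
and the groups $U_\gamma$ with $\gamma\in\Phi_\nu$ commute. Their product acts transitively on the Schubert cell $\Omega_\nu=B[v_\nu]$, whose closure we denote by $X_\nu$.

\begin{defi}
A $B$-orbit in $X$, or its closure, has \emph{type} $(\lambda,\mu)$ if the orbit lies in $\Omega_\lambda\times\Omega_\mu$. The two projections of the closure are then $X_\lambda$ and $X_\mu$.
\end{defi}

Fix $(\lambda,\mu)$ and put $\Psi=\Phi_\lambda\cap\Phi_\mu$. For $c\in k^\Psi$, let
$$x(c)=\Big([v_\lambda],\ \prod_{\gamma\in\Psi}u_\gamma(c_\gamma)[v_\mu]\Big).$$
Write $x_S$ for $x(c)$ when $c$ is the indicator function of $S\subseteq\Psi$. Call $S$ \emph{orthogonal} if its elements are pairwise orthogonal. They are then linearly independent, so every $x(c)$ for which $c$ has support $S$ lies in $Tx_S$.

\begin{prop}
\label{prop-normal}
Every $B$-orbit of type $(\lambda,\mu)$ contains a point $x_S$ with $S\subseteq\Psi$ orthogonal. In particular, $B$ has finitely many orbits in $X$.
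\end{prop}

\begin{proof}
The orbit contains a point $([v_\lambda],\prod_{\gamma\in\Phi_\mu}u_\gamma(c_\gamma)[v_\mu])$. The factors commute, and those with $\gamma\notin\Phi_\lambda$ fix $v_\lambda$. Acting by the inverses of the latter, we reach a point $x(c)$.

Order the roots totally by a generic linear form that is positive on positive roots. Among the points $x(c)$ of the orbit, choose one for which the indicator function of the support $S$ of $c$, read in increasing order, is lexicographically least. Suppose that $S$ is not orthogonal. Let $\gamma$ be the least element of $S$ that is not orthogonal to all the others, and take $\delta\in S$ with $(\gamma,\delta)=1$. Then $\delta>\gamma$, so $\beta=\delta-\gamma$ is a positive root. It is orthogonal to $\lambda$ and $\mu$, so $U_\beta$ fixes $v_\lambda$ and $v_\mu$.

By the commutator relations, $u_\beta(t)x(c)=x(c')$, where $c'$ is obtained by adding $\pm tc_\epsilon$ to $c_{\epsilon+\beta}$ for each $\epsilon\in S$ with $(\epsilon,\beta)=-1$. Such an $\epsilon$ satisfies $(\epsilon,\gamma)=(\epsilon,\delta)+1>0$. Thus $\epsilon\geq\gamma$ by the choice of $\gamma$, and $\epsilon+\beta\geq\delta$. The coordinates before $\delta$ are therefore unchanged, while $c'_\delta=c_\delta\pm tc_\gamma$ vanishes for a suitable $t$. This contradicts the choice of $c$.
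\end{proof}

\section{Minimal orbit closures}
\label{sec-min}

In this section we prove (a), keeping track of types. For a simple root $\alpha$, let $P_\alpha$ be the \emph{minimal parabolic subgroup} generated by $B$ and $U_{-\alpha}$, so that $P_\alpha/B\simeq\p^1$. Subvarieties are always closed and irreducible. If $Y\subseteq X$ is a $B$-stable subvariety, then
\begin{equation}
\label{eq-induced}
P_\alpha\times^BY\simeq\{(pB,x)\in P_\alpha/B\times X\mid p^{-1}x\in Y\},
\end{equation}
and the action map $P_\alpha\times^BY\to P_\alpha Y$ is the second projection. So $P_\alpha Y$ is again a $B$-stable subvariety. By Proposition \ref{prop-normal}, the $B$-stable subvarieties of $X$ are exactly the $B$-orbit closures.

\begin{defi}
We say that $P_\alpha$ \emph{raises} $Y$ if $P_\alpha Y\neq Y$. Then $\dim P_\alpha Y=\dim Y+1$ and the action map is generically finite. Its degree, inseparable part included, is the \emph{degree} of the raising.
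\end{defi}

For a single factor $G/P_i$, the Bruhat decomposition gives $P_\alpha\Omega_\nu=\Omega_\nu\cup\Omega_{s_\alpha\nu}$. If $(\nu,\alpha)\leq0$, then $P_\alpha X_\nu=X_\nu$. If $(\nu,\alpha)=1$, then $P_\alpha$ raises $X_\nu$ to $X_{\nu-\alpha}$ with degree one.

\begin{prop}
\label{prop-lower}
Let $Y$ be an orbit closure of type $(\lambda,\mu)$, and let $\alpha$ be a simple root with $(\lambda,\alpha)=-1$ and $(\mu,\alpha)\leq0$. Then $Y=P_\alpha Y_1$ for an orbit closure $Y_1$ of type $(\lambda+\alpha,\mu)$ or $(\lambda+\alpha,\mu+\alpha)$.
\end{prop}

\begin{proof}
Write $Y=\overline{Bx_S}$ with $S$ orthogonal. We first show that $Y$ is $P_\alpha$-stable. As $BU_{-\alpha}$ is dense in $P_\alpha$, it suffices to find $y\in Bx_S$ with $U_{-\alpha}y\subseteq Y$.

Suppose that $\alpha\in S$. The group $U_{-\alpha}$ fixes $v_\lambda$ and commutes with $U_\gamma$ for the other $\gamma\in S$. By \eqref{eq-action} there is a constant $a$ such that
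$$u_{-\alpha}(t)u_\alpha(1)[v_\mu]=u_\alpha\big((1+at)^{-1}\big)[v_\mu]\quad\text{whenever }1+at\neq0.$$
So $u_{-\alpha}(t)x_S\in Tx_S$ for almost all $t$, and we take $y=x_S$.

Suppose that $\alpha\notin S$. Since $\alpha\in\Phi_\lambda$, we have $(\gamma,\alpha)\in\{0,1\}$ for all $\gamma\in S$, by \eqref{eq-acute}. Let $m$ be the number of $\gamma\in S$ with $(\gamma,\alpha)=1$. If $m=0$, then $U_{-\alpha}$ fixes $x_S$. Otherwise choose one such $\gamma$ and put
$$y=u_\gamma(-1)x_S=\Big(u_\gamma(-1)[v_\lambda],\ \prod_{\delta\in S\setminus\{\gamma\}}u_\delta(1)[v_\mu]\Big).$$
The first vector involves the weights $\lambda$ and $\lambda+\gamma$, which pair with $\alpha$ to $-1$ and $0$. The weights in the second vector pair with $\alpha$ to at most $(\mu,\alpha)+m-1$. Now $\mu+\sum_{\delta\in S}\delta=(\prod_{\delta\in S}s_\delta)\mu$ lies in $W\varpi_2$, so $(\mu,\alpha)+m\leq1$. Thus every weight $\nu$ occurring in $y$ has $(\nu,\alpha)\leq0$, and $U_{-\alpha}$ fixes $y$ by \eqref{eq-action}.

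Now let $n\in P_\alpha$ represent $s_\alpha$, and put $Y_1=\overline{Bnx_S}$. Its type is $(s_\alpha\lambda,\mu)$ or $(s_\alpha\lambda,s_\alpha\mu)$, hence as stated. The closed set $P_\alpha Y_1$ contains $Bx_S$ and is contained in $Y$, so it equals $Y$.
\end{proof}

\begin{coro}
\label{coro-a}
Let $Y$ be an orbit closure of type $(\lambda,\mu)$. Either $Y=X_\lambda\times X_\mu$ or, after possibly exchanging the factors of $X$, some simple root satisfies the hypotheses of Proposition \ref{prop-lower}. In particular, {\rm(a)} holds.
\end{coro}

\begin{proof}
If $\lambda+\mu$ is dominant, then $\Psi$ is empty, and $\Omega_\lambda\times\Omega_\mu$ is a single orbit by Proposition \ref{prop-normal}. Otherwise $(\lambda+\mu,\alpha)<0$ for some simple root $\alpha$. One of $(\lambda,\alpha)$ and $(\mu,\alpha)$ is then $-1$, and the other is at most $0$.
\end{proof}

\section{Braid relations and degree}
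\label{sec-braid}

In this section we prove (b). A raising that is visible on one factor of $X$ has degree one, and a braid relation will reduce the general case to this one.

\begin{lemm}
\label{lemm-visible}
If the first projection of an orbit closure $Y$ is $X_\nu$, with $(\nu,\alpha)=1$, then $P_\alpha$ raises $Y$ with degree one. The same holds for the second projection.
\end{lemm}

\begin{proof}
The variety $P_\alpha\times^BY$ surjects onto $P_\alpha\times^BX_\nu$, which maps birationally to $X_{\nu-\alpha}$. So in \eqref{eq-induced} the coset $pB$ is a rational function of the first coordinate of $x$. This gives a rational inverse of the action map.
\end{proof}

\begin{lemm}
\label{lemm-braid}
Let $Q\supseteq B$ be a parabolic subgroup and $s_{\alpha_r}\cdots s_{\alpha_1}$ a reduced word for the longest element of its Weyl group. Let $Y_0$ be an orbit closure with $\dim QY_0=\dim Y_0+r$. Then $P_{\alpha_1},\dots,P_{\alpha_r}$ successively raise $Y_0$ to $QY_0$, and the product of the $r$ degrees does not depend on the word.
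\end{lemm}

\begin{proof}
We have $Q=P_{\alpha_r}\cdots P_{\alpha_1}$, so each step must increase the dimension. The map $P_{\alpha_r}\times^B\cdots\times^BP_{\alpha_1}\times^BY_0\to Q\times^BY_0$ is an isomorphism over the open Bruhat cell of $Q/B$. Hence the product of the degrees is the degree of $Q\times^BY_0\to QY_0$.
\end{proof}

\begin{theo}
\label{theo-b}
If $P_\alpha$ raises an orbit closure $Y\subseteq X$, it does so with degree one.
\end{theo}

\begin{proof}
We use induction on $\dim Y$. Let $(\lambda,\mu)$ be the type of $Y$. By Lemma \ref{lemm-visible}, we may assume that $(\lambda,\alpha)\leq0$ and $(\mu,\alpha)\leq0$. Since $Y$ is not $P_\alpha$-stable, Proposition \ref{prop-lower}, applied to either ordering of the factors, forces
$$(\lambda,\alpha)=(\mu,\alpha)=0.$$
Then $X_\lambda\times X_\mu$ is $P_\alpha$-stable, so it is not $Y$. By Corollary \ref{coro-a}, we may assume that there is a simple root $\beta$ with $(\lambda,\beta)=-1$ and $Y=P_\beta Y_1$, where $Y_1$ has type $(\lambda+\beta,\mu_1)$ and $\mu_1\in\{\mu,\mu+\beta\}$. Clearly $\beta\neq\alpha$. Let $Q$ be the group generated by $P_\alpha$ and $P_\beta$.

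If $(\alpha,\beta)=0$, put $Y_0=Y_1$ and $Y_2=P_\alpha Y_0$. Then
$$P_\alpha Y=P_\alpha P_\beta Y_0=P_\beta P_\alpha Y_0=P_\beta Y_2.$$
The first projection of $Y_2$ is $P_\alpha X_{\lambda+\beta}=X_{\lambda+\beta}$.

If $(\alpha,\beta)=-1$, then $(\lambda+\beta,\alpha)=-1$ and $(\mu_1,\alpha)\leq0$. Proposition \ref{prop-lower} gives $Y_1=P_\alpha Y_0$, where $Y_0$ has first projection $X_{\lambda+\beta+\alpha}$. Put $Y_2=P_\alpha P_\beta Y_0$. Then
$$P_\alpha Y=P_\alpha P_\beta P_\alpha Y_0=P_\beta P_\alpha P_\beta Y_0=P_\beta Y_2.$$
As $(\lambda+\beta+\alpha,\beta)=0$, the first projection of $Y_2$ is $P_\alpha X_{\lambda+\beta+\alpha}=X_{\lambda+\beta}$.

In both cases we have two chains from $Y_0$ to $QY_0=P_\alpha Y$. Every step of the chain through $Y$ is a raising, so Lemma \ref{lemm-braid} applies. In the chain through $Y_2$, the last step has degree one by Lemma \ref{lemm-visible}, because $(\lambda+\beta,\beta)=1$. The earlier steps start in dimension less than $\dim Y$, so they have degree one by induction. Hence all steps of the chain through $Y$ have degree one as well.
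\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sec-proof}

In this section we derive Theorem \ref{main} from (a) and (b). Up to and including Proposition \ref{prop-crit}, the connected reductive group $G$ and the parabolic subgroups $P_1,P_2\supseteq B$ are arbitrary. For a variety $Y$, let $N(Y)$ be the set of points where $Y$ fails to be normal or fails to be Cohen-Macaulay. It is a proper closed subset.

We use three standard results (see \cite{Ha} for the last two).
\begin{itemize}
\item Zariski's Main Theorem: if $f:Z\to Y$ is a proper birational morphism of varieties and $Y$ is normal, then $f_*\oo_Z=\oo_Y$.
\item A subvariety $Y$ of codimension $c$ in a smooth variety $M$ is Cohen-Macaulay exactly where the sheaves $\Ext^j(\oo_Y,\omega_M)$ with $j\neq c$ all vanish.
\item Duality: for a morphism $f:Z\to Y$ of projective varieties and $\mathcal F$ coherent on $Z$, we have $Rf_*\RHom(\mathcal F,\omega_Z^\bullet)\simeq\RHom(Rf_*\mathcal F,\omega_Y^\bullet)$. The dualising complex $\omega_Y^\bullet$ is $\omega_Y[\dim Y]$ when $Y$ is Cohen-Macaulay.
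\end{itemize}

\subsection{Stability of the bad locus}

\begin{lemm}[Brion]
\label{lemm-brion}
Suppose that $P=P_\alpha$ raises a $B$-stable subvariety $Y\subseteq X$ with degree one, and that $PY$ is normal and Cohen-Macaulay. Then the action map $\pi$ satisfies $R\pi_*\oo_{P\times^BY}=\oo_{PY}$, and $N(Y)$ is $P$-stable.
\end{lemm}

\begin{proof}
Regard $Z=P\times^BY$ as a subvariety of $M=P/B\times X$, of codimension $c$ say, and $\pi$ as the projection $M\to X$. Its fibres are projective lines, so $R^i\pi_*$ vanishes on coherent sheaves for $i\geq2$, and $R^1\pi_*\oo_Z$ is a quotient of $R^1\pi_*\oo_M=0$. Zariski's Main Theorem gives $\pi_*\oo_Z=\oo_{PY}$. This proves the first claim.

Let $\mathcal A$ be the integral closure of $\oo_Z$. Then $N(Z)$ is the union of the supports of $\mathcal A/\oo_Z$ and of the sheaves $\mathcal E^j=\Ext^j(\oo_Z,\omega_M)$ with $j\neq c$. We show that $\pi_*$ kills all these sheaves. Zariski's Main Theorem gives $\pi_*\mathcal A=\oo_{PY}$, so $\pi_*(\mathcal A/\oo_Z)=0$ by the first claim. Duality gives
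$$R\pi_*\RHom(\oo_Z,\omega_M)\simeq\RHom(\oo_{PY},\omega_X)[-1].$$
The right side is concentrated in degree $c$, since $PY$ is Cohen-Macaulay of codimension $c-1$. The spectral sequence with terms $R^i\pi_*\mathcal E^j$ computing the left side has only two columns, so it degenerates. Hence $\pi_*\mathcal E^j=0$ for $j\neq c$.

If the support of a coherent sheaf $\mathcal F$ on $M$ meets a fibre $\pi^{-1}(x)$ in a nonempty finite set, then it is finite over a neighbourhood of $x$, and $\pi_*\mathcal F\neq0$. Therefore $N(Z)$ is a union of fibres of $M\to X$. But $Z\to P/B$ is locally trivial with fibre $Y$, so $N(Z)=\{(pB,x)\mid p^{-1}x\in N(Y)\}$. This proves the second claim.
\end{proof}

\subsection{From the closed orbit to the open orbit}

Let $B^-$ be the Borel subgroup opposite to $B$ with respect to $T$, and let $z=(z_1,z_2)$ be its unique fixed point in $X$. By Borel's fixed point theorem, every nonempty closed $G$-stable subset of $X$ contains $z$. Let $P_1^*\supseteq B$ be the parabolic subgroup opposite to the stabiliser of $z_1$, and put
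$$X^*=G/P_1^*\times G/P_2.$$
If $P_1$ is attached to the coweight $\varpi_1$, then $P_1^*$ is attached to $-w_0\varpi_1$, where $w_0$ is the longest element of $W$. So $X^{**}=X$, and $P_1^*$ is cominuscule if $P_1$ is.

\begin{lemm}
\label{lemm-flip}
Let $Y\subseteq X$ be a $B$-stable subvariety containing $z$. There exist a $B$-stable subvariety $Y^*\subseteq X^*$ of the same codimension and a point $z^*\in Y^*$ such that $\oo_{Y,z}\simeq\oo_{Y^*,z^*}$ and $Gz^*$ is dense in $X^*$.
\end{lemm}

\begin{proof}
Write $P_1^*=U^+L$ and $\operatorname{Stab}(z_1)=U^-L$, where $L$ is the common Levi subgroup and $U^\pm$ are the unipotent radicals. With $B_L=B\cap L$ we have $B=U^+B_L$, and $B'=U^-B_L$ is another Borel subgroup of $G$. Let $z_1^*$ be the base point of $G/P_1^*$. The big cells $U^+z_1$ and $U^-z_1^*$ give open immersions
\begin{align*}
\varphi&:U^+\times G/P_2\to X, & (u,y)&\mapsto(uz_1,uy),\\
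\varphi^*&:U^-\times G/P_2\to X^*, & (u,y)&\mapsto(uz_1^*,uy).
\end{align*}
Since $Y$ is $B$-stable, $\varphi^{-1}(Y)=U^+\times F$ for a $B_L$-stable subvariety $F\subseteq G/P_2$ containing $z_2$. Let $Y^*$ be the closure of $\varphi^*(U^-\times F)$, and let $z^*=(z_1^*,z_2)$. Then $Y^*$ is $B'$-stable. As varieties, $U^+$ and $U^-$ are affine spaces of the same dimension, which gives the claims on codimensions and local rings.

The group $B$ fixes $z_1^*$, and $Bz_2$ is dense in $G/P_2$. So $Gz^*$ is dense in $X^*$. Finally, translate $Y^*$ and $z^*$ by an element of $G$ conjugating $B'$ to $B$.
\end{proof}

\subsection{The induction}

\begin{prop}
\label{prop-crit}
Suppose that every raising of a $B$-stable subvariety of $X$ or $X^*$ has degree one. Then all these subvarieties are normal and Cohen-Macaulay.
\end{prop}

\begin{proof}
We use induction on the codimension $c$, for $X$ and $X^*$ simultaneously. The case $c=0$ is clear. Let $Y$ be any $B$-stable subvariety of codimension $c>0$ in either variety. Each $P_\alpha$ preserves $N(Y)$: this is obvious if $P_\alpha Y=Y$, and otherwise it follows from Lemma \ref{lemm-brion} and the induction hypothesis. So $N(Y)$ is $G$-stable.

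Suppose that $N(Y)$ is nonempty, with $Y\subseteq X$ by symmetry. Then $z\in N(Y)$, and Lemma \ref{lemm-flip} gives $z^*\in N(Y^*)$. Since $Y^*$ also has codimension $c$, the set $N(Y^*)$ is $G$-stable. Thus $Y^*$ contains the dense orbit $Gz^*$, which contradicts $c>0$.
\end{proof}

\begin{defi}
\label{def-rat}
A \emph{rational resolution} of $Y$ is a proper birational morphism $f:\widetilde Y\to Y$ from a smooth variety such that $Rf_*\oo_{\widetilde Y}=\oo_Y$ and $R^if_*\omega_{\widetilde Y}=0$ for $i>0$.
\end{defi}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{theo-b} applies to both $X$ and $X^*$. By Proposition \ref{prop-crit}, all orbit closures are normal and Cohen-Macaulay.

Call an orbit closure $Y$ \emph{resolved} if there is a $B$-equivariant birational morphism $f:\widetilde Y\to Y$, with $\widetilde Y$ smooth and projective, such that $Rf_*\oo_{\widetilde Y}=\oo_Y$. Since $Y$ is Cohen-Macaulay, duality then gives $Rf_*\omega_{\widetilde Y}=\omega_Y$, so $f$ is a rational resolution.

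If $Y$ is resolved and $P_\alpha$ raises $Y$, then $P_\alpha Y$ is resolved by the composite
$$P_\alpha\times^B\widetilde Y\longrightarrow P_\alpha\times^BY\longrightarrow P_\alpha Y.$$
Indeed, each of the two maps is birational, and its derived direct image takes the structure sheaf to the structure sheaf. For the first map this holds because it is $\mathrm{id}\times f$ locally over $P_\alpha/B$. For the second it holds by Theorem \ref{theo-b} and Lemma \ref{lemm-brion}.

Apply this first to $G/P_i=G/P_i\times G/G$. Every Schubert variety is obtained from a point by successive raisings, so it is resolved. By the K\"unneth formula, each product $X_\lambda\times X_\mu$ is resolved. By Corollary \ref{coro-a}, every orbit closure in $X$ is obtained from such a product by successive raisings, so it is resolved too.
\end{proof}

\section{Non cominuscule examples}
\label{sec-A}

An example in \cite[Section 5]{AP} shows that Theorem \ref{main} fails for $\mathrm{Sp}_6$, and the same paper asks whether the cominuscule hypothesis is needed. In this section we observe that Proposition \ref{prop-crit} gives a partial answer in type A. We make no claim here about resolutions.

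\begin{prop}
Let $G=\mathrm{GL}_n$, and let $P_1,P_2\supseteq B$ be any parabolic subgroups such that $B$ has a dense orbit in $X=G/P_1\times G/P_2$. Then every $B$-orbit closure in $X$ is normal and Cohen-Macaulay.
\end{prop}

\begin{proof}
The maps $\varphi$ and $\varphi^*$ in the proof of Lemma \ref{lemm-flip} show that each of $X$ and $X^*$ has a dense Borel orbit if and only if $B_L$ has a dense orbit in $G/P_2$. A normal $G$-variety with a dense $B$-orbit has finitely many $B$-orbits \cite{Kn}. So every $B$-stable subvariety of $X$ or $X^*$ has the form $Y=\overline{Bx}$.

Suppose that $P=P_\alpha$ raises $Y$. Then the scheme-theoretic stabilisers $B_x\subseteq P_x$ have the same dimension. Each is the group of units of the algebra of matrices preserving three given flags (compare \cite{MWZ}). It is therefore open in a vector space, hence smooth and connected. So $B_x=P_x$, and $P\times^BBx=P/B_x\to Px$ is an isomorphism. Proposition \ref{prop-crit} now applies.
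\end{proof}

\end{document}
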